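\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\lo}[1]{\underline{#1}\mkern1mu}
\newcommand{\z}{\mathbf{z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\eps}{\varepsilon}

\title[An elementary proof for a singular cubic surface]{An elementary proof of Manin's conjecture for a cubic surface with $2\mathbf{A}_2+\mathbf{A}_1$ singularity type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11D45, 14G05, 11L40}

\begin{document}

\begin{abstract}
We give a short proof of Le Boudec's theorem that Manin's conjecture holds for the cubic surface $x_3^2(x_1+x_3)+x_0x_1x_2=0$. The original argument rests on the work of Friedlander and Iwaniec on the ternary divisor function, and hence on Deligne's theorem. We use instead H\"older's inequality and a classical fourth moment bound for character sums, whose elementary proof is included. The argument also removes a factor $\log\log B$ from the error term.
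\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Manin's conjecture \cite{FMT} predicts the number of rational points of bounded height on a Fano variety. We are concerned with its version for a cubic surface $V\subset\mathbb{P}^3$ over $\mathbb{Q}$ with rational double points. The height of a point with coprime integer coordinates is $H(x_0:x_1:x_2:x_3)=\max_i|x_i|$. A rational line carries about $B^2$ points of height at most $B$, so one works on the complement $U$ of the lines of $V$ and sets
\[
N_{U,H}(B)=\#\{x\in U(\mathbb{Q}) : H(x)\le B\}.
\]
The conjecture is that $N_{U,H}(B)\sim c_{V,H}B(\log B)^{\rho-1}$, where $\rho$ is the Picard rank of the minimal desingularization $\widetilde V$ and $c_{V,H}$ is the constant defined by Peyre \cite{Peyre}.

This is known for only a few singularity types. The toric surface of type $3\mathbf{A}_2$ falls under a general theorem of Batyrev and Tschinkel \cite{BT}. Surfaces of types $\mathbf{E}_6$, $\mathbf{D}_5$, $\mathbf{A}_5+\mathbf{A}_1$ and $\mathbf{D}_4$ were treated respectively by la Bret\`eche, Browning and Derenthal \cite{BBD}, Browning and Derenthal \cite{BrD}, Baier and Derenthal \cite{BaD}, and Le Boudec \cite{LB4}. For Cayley's surface, of type $4\mathbf{A}_1$, Heath-Brown \cite{HB} found the order of magnitude, and an asymptotic formula is the subject of a recent preprint of Zhao \cite{Zhao}. In all these non-toric cases, one counts integral points on a universal torsor.

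From now on, $V$ is the split surface of type $2\mathbf{A}_2+\mathbf{A}_1$ given by
\[
x_3^2(x_1+x_3)+x_0x_1x_2=0.
\]
Here $\rho=7$, and the union of the five lines is the locus $x_0x_1x_2x_3=0$. Le Boudec \cite{LB} proved the conjecture for $V$, with relative error $O(\log\log B/\log B)$. Up to signs, the torsor equation is
\[
a_0a_1^2a_2+b_0b_1b_2=c_0c_2,
\]
and he reads it as a congruence modulo the smaller of $c_0$ and $c_2$. If the three monomials have size $Z$, the modulus can be as large as $Z^{1/2}$. He counts the triples $(b_0,b_1,b_2)$ separately for each value of $a_0a_1^2a_2$, and so needs an exponent of distribution greater than $1/2$ for the ternary divisor function. This is supplied by Friedlander and Iwaniec \cite{FI}, whose proof uses Deligne's bounds for exponential sums.

We keep the torsor and the congruence, but we sum over the $a_j$ and the $b_j$ together. The error term is then an average, over non-principal Dirichlet characters, of a product of six character sums. The $L^4$ norms of the three sums over the $b_j$ have product $O(Z^{1/2+\eps})$, which by itself just fails to beat the main term. However, H\"older's inequality has room for a fourth factor in $L^4$, and the longest of the sums over the $a_j$ gives a power saving. We obtain the theorem of \cite{LB} in a slightly sharper form.

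\begin{theorem}\label{main}
For $B\ge3$, we have
\[
N_{U,H}(B)=c_{V,H}B(\log B)^6\left(1+O\left(\frac1{\log B}\right)\right),
\]
where $c_{V,H}$ is Peyre's constant, given explicitly in section \ref{constant}.
\end{theorem}

The treatment of the main term is also shorter than in \cite{LB}. We compare the number of points with a volume in every dyadic box, in all the variables at once, and the errors can be summed directly. There is thus no preliminary upper bound to discard small variables, no sequence of one-variable summations, and no computer calculation of the volume of a polytope.

The tools themselves are not new. The fourth moment bound is known in more precise forms from the work of Ayyad, Cochrane and Zheng \cite{ACZ} and of Cochrane and Shi \cite{CS}, and such bounds are among the ingredients of \cite{Zhao}. Averaging a torsor congruence over further variables is the theme of \cite{BaD}. The passage from boxes to the height region, and the expression of Peyre's constant in torsor coordinates, are developed in general by Blomer, Br\"udern, Derenthal and Gagliardi \cite{BBDG}, who count with the circle method and complex analysis. The counting below uses only textbook facts. Results from the literature are quoted only to identify the leading constant with Peyre's.

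Section \ref{prelim} contains four general lemmas. The torsor is described in section \ref{torsor}, and its volume is related to Peyre's constant in section \ref{constant}. Theorem \ref{main} is proved in section \ref{proof}.

\section{Preliminaries}\label{prelim}

A \emph{box} is a product of bounded intervals, which may be reduced to points. Implied constants may depend on the small number $\eps>0$, and $\tau$ is the divisor function.

\subsection{From boxes to regions}

The first lemma extends a comparison of two measures from boxes to semi-algebraic sets. Its geometric content is a well-known bound for neighbourhoods of real hypersurfaces (see \cite{Wongkew}), which we prove directly.

\begin{lemma}\label{grid}
Cut a half-open box $Q\subset\mathbb{R}^n$ into $K^n$ cells by dividing each side into $K$ equal half-open intervals. Let $\nu_1,\nu_2$ be finite positive measures on $Q$ such that every cell $\mathcal{C}$ satisfies
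\[
|\nu_1(\mathcal{C})-\nu_2(\mathcal{C})|\le E,\qquad \nu_2(\mathcal{C})\le\Lambda K^{-n}.
\]
If $\mathcal{R}\subset Q$ is defined by at most $D$ polynomial inequalities of degree at most $D$, then
\[
\nu_1(\mathcal{R})-\nu_2(\mathcal{R})\ll_{n,D}K^nE+\Lambda/K.
\]
\end{lemma}

\begin{proof}
A cell meeting both $\mathcal{R}$ and its complement contributes at most $E+\Lambda K^{-n}$, by positivity. Any other cell contributes at most $E$. It therefore suffices to show that the zero set of a non-zero polynomial $P$ of degree at most $D$ meets $O(K^{n-1})$ cells.

Rescale so that the cells are unit cubes. Let $\mathcal{E}$ be the set of $x\in Q$ such that $|R(x)|\le2n|\partial_iR(x)|$ for some $i$ and some non-zero polynomial $R$ among $P$ and its partial derivatives of all orders. On almost every line parallel to the $i$-th axis, $R$ restricts to a non-zero polynomial, and $\partial_iR/R=\sum_\gamma(x_i-\gamma)^{-1}$, where $\gamma$ runs over its complex roots. The inequality then forces $x_i$ to lie within $2nD$ of a root. Hence $\vol(\mathcal{E})\ll K^{n-1}$.

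If $x\in Q\setminus\mathcal{E}$, then $P(x)\ne0$ and $|\partial^\beta P(x)|\le(2n)^{-|\beta|}|P(x)|$ for every multi-index $\beta$. For $\max_i|h_i|\le1$, Taylor's formula gives
\[
|P(x+h)-P(x)|\le(e^{1/2}-1)|P(x)|<|P(x)|.
\]
Thus every cell containing a zero of $P$ is contained in $\mathcal{E}$.
\end{proof}

\subsection{Fourth moments of character sums}

For a function $F$ of the Dirichlet characters modulo $q$, write
\[
\|F\|_q=\Big(\frac1{\varphi(q)}\sum_{\chi\bmod q}|F(\chi)|^4\Big)^{1/4}.
\]
The principal character is denoted by $\chi_0$. The next two lemmas are uniform in $q\ge1$ and $N\ge1$.

\begin{lemma}\label{orth}
If $|w_n|\le1$ and $j\in\{1,2\}$, then
\[
\Big\|\sum_{n\le N}w_n\chi(n)^j\Big\|_q\ll N^\eps\big(N^{1/2}+Nq^{-1/4}\big).
\]
\end{lemma}

\begin{proof}
The square of the sum is $\sum_{u\le N^2}w'_u\chi(u^j)$, with $|w'_u|\le\tau(u)\ll N^\eps$. By orthogonality, it suffices to show that $u^j\equiv v^j\pmod q$ has $O(N^2+N^{4+\eps}/q)$ solutions with $1\le u,v\le N^2$. This is clear for $j=1$. If $j=2$ and $u\ne v$, then $(u-v)(u+v)$ is one of $O(N^4/q)$ non-zero multiples of $q$, each of which has $O(N^\eps)$ factorizations.
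\end{proof}

\begin{lemma}\label{fourth}
We have
\[
\Big\|\mathbf{1}_{\chi\ne\chi_0}\sum_{n\le N}\chi(n)\Big\|_q\ll N^{1/2+\eps}.
\]
\end{lemma}

\begin{proof}
By lemma \ref{orth}, we may assume that $q\le N^2$. A character $\chi\ne\chi_0$ is induced by a primitive character $\psi$ of some modulus $r\mid q$ with $r>1$, and
\[
\sum_{n\le N}\chi(n)=\sum_{d\mid q}\mu(d)\psi(d)\sum_{n\le N/d}\psi(n).
\]
There are $O(N^\eps)$ pairs $(r,d)$, and $\varphi(r)\le\varphi(q)$. By the triangle inequality, it is enough to prove the stated bound for $\|\mathbf{1}_{\psi\text{ primitive}}\sum_{n\le M}\psi(n)\|_r$, where $M\le N$ and $1<r\le N^2$.

We use P\'olya's Fourier expansion. The Gauss sum of a primitive character has modulus $r^{1/2}$, so
\[
\Big|\sum_{n\le M}\psi(n)\Big|=r^{-1/2}\Big|\sum_{\substack{-r/2<h\le r/2\\h\ne0}}\overline\psi(h)\sum_{n\le M}e^{2\pi ihn/r}\Big|.
\]
The inner sum does not depend on $\psi$ and has modulus at most $\min(N,r/|h|)$. By lemma \ref{orth}, each of the $O(\log r)$ dyadic ranges $J\le\pm h<2J$ contributes to the norm
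\[
\ll N^\eps r^{-1/2}\min(N,r/J)\big(J^{1/2}+Jr^{-1/4}\big)\le N^\eps\big(N^{1/2}+r^{1/4}\big).
\]
Here we bounded the minimum by $(Nr/J)^{1/2}$ in the first term and by $r/J$ in the second. Since $r\le N^2$, the lemma follows.
\end{proof}

\subsection{Arithmetic functions}

The following standard form of M\"obius inversion will deal with the coprimality conditions. For each prime $p$, let $\xi_p$ be a function on the subsets of $\{1,\dots,n\}$ such that $\xi_p(\emptyset)=1$, $|\xi_p|\le2$, and $|\xi_p(S)-1|\le2/p$ when $\#S=1$. For $\z\in\mathbb{Z}_{>0}^n$, set
\[
\xi(\z)=\prod_p\xi_p(\{i : p\mid z_i\}).
\]
We write $\dd\mid\z$ if $d_i\mid z_i$ for all $i$, and we put $|\dd|=d_1\cdots d_n$.

\begin{lemma}\label{arith}
We have $\xi(\z)=\sum_{\dd\mid\z}\xi'(\dd)$, where $\sum_\dd|\xi'(\dd)|\,|\dd|^{-s}\ll_{n,s}1$ for every $s>1/2$. If $Q=\prod_i[Y_i,2Y_i)$ with all $Y_i\ge T\ge1$, then every box $\mathcal{B}\subset Q$ satisfies
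\[
\sum_{\z\in\mathcal{B}}\xi(\z)=\vol(\mathcal{B})\prod_p\bigg(\Big(1-\frac1p\Big)^n\sum_S\frac{\xi_p(S)}{(p-1)^{\#S}}\bigg)+O_n\big(\vol(Q)T^{-1/3}\big).
\]
\end{lemma}

\begin{proof}
Let $\xi'$ be the multiplicative function, supported on vectors with squarefree entries, whose local factors are $\xi'_p(S)=\sum_{S'\subset S}(-1)^{\#(S\setminus S')}\xi_p(S')$. Inclusion--exclusion gives the first identity. The series converges because its Euler factors are $1+O(p^{-1-s}+p^{-2s})$.

The number of $\z\in\mathcal{B}$ with $\dd\mid\z$ differs from $\vol(\mathcal{B})/|\dd|$ by
\[
\ll\frac{\vol(Q)}{|\dd|}\min\Big(1,\max_i\frac{d_i}{Y_i}\Big)\le\frac{\vol(Q)}{|\dd|^{2/3}T^{1/3}}.
\]
Indeed, there is no such $\z$ if some $d_i\ge2Y_i$, and otherwise we count in each coordinate with error $O(1)$. We multiply by $\xi'(\dd)$ and sum over $\dd$. The product in the statement is the Euler product of $\sum_\dd\xi'(\dd)/|\dd|$.
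\end{proof}

\section{The universal torsor}\label{torsor}

We use ten variables, which are the vertices of the graph $\Gamma$ formed by the three paths
\[
y_0-a_0-a_1-a_2-y_2,\qquad y_0-b_0-b_1-b_2-y_2,\qquad y_0-c_0-c_2-y_2.
\]
Up to signs, $(b_1,y_2,a_2,y_0,a_0,b_0,a_1,b_2,c_0,c_2)$ is the vector $(\eta_1,\dots,\eta_{10})$ of \cite{Der,LB}. A tuple of ten positive integers is \emph{admissible} if any two distinct non-adjacent variables are coprime. Equivalently, the variables divisible by any given prime lie on a single edge. Define
\begin{gather*}
a=a_0a_1^2a_2,\qquad b=b_0b_1b_2,\qquad c=c_0c_2,\qquad y=y_0y_2a_0a_1a_2,\\
m_0=y_0^2a_0b_0^2b_1c_0,\qquad m_1=ay,\qquad m_2=y_2^2a_2b_2^2b_1c_2,\qquad m_3=by.
\end{gather*}
These monomials satisfy
\begin{equation}\label{identity}
am_0m_2=b^2cy^2,
\end{equation}
and the whole construction is symmetric under the exchange of the indices $0$ and $2$.

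For $\sigma=\pm1$, let $\mathcal{D}_\sigma(B)$ be the set of points of $[1,\infty)^{10}$ such that
\begin{equation}\label{domain}
c=|a+\sigma b|,\qquad m_0,m_1,m_2,m_3\le B.
\end{equation}
Let $\mathcal{T}_\sigma(B)$ be the set of admissible tuples in $\mathcal{D}_\sigma(B)$. The parametrization below is that of \cite{LB}. We check it one prime at a time, as one does for toric varieties.

\begin{lemma}\label{bijection}
We have $N_{U,H}(B)=2\sum_{\sigma}\#\mathcal{T}_\sigma(B)$.
\end{lemma}

\begin{proof}
Represent each point of $U(\mathbb{Q})$ by coprime non-zero integers with $x_1>0$. The involution $(x_0,x_2)\mapsto(-x_0,-x_2)$ allows us to assume that $x_2>0$, which accounts for the factor $2$. Write
\[
y=\gcd(x_1,x_3),\quad x_1=ay,\quad x_3=\sigma by,\quad c=|a+\sigma b|,\quad m_0=|x_0|,\quad m_2=x_2,
\]
with $b>0$. The equation of $V$ fixes the sign of $x_0$ and becomes \eqref{identity}, and the height is $\max(m_0,ay,m_2,by)$. It thus suffices to show that our monomials give a bijection from admissible tuples to solutions of \eqref{identity} in positive integers with $a,b,c$ pairwise coprime and $\gcd(m_0,m_2,y)=1$.

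Fix a prime $p$, and let $r,s,t$ be the $p$-adic valuations of $m_0,m_2,y$. The conditions at $p$ are that $p$ divides at most one of $a,b,c$, and that
\begin{equation}\label{local}
rst=0,\qquad r+s-2t=2v_p(b)+v_p(c)-v_p(a).
\end{equation}
By symmetry, we may restrict to $r\ge s$, so that $s=0$ or $t=0$. In an admissible tuple with $r\ge s$, the variables divisible by $p$ lie on one of the six edges below. We write $i,j\ge0$ for the valuations of its two ends.
\[
\begin{array}{c|c|l}
\text{edge}&(r,s,t)&\text{range}\\ \hline
y_0,a_0&(2i+j,\,0,\,i+j)&p\nmid bc,\ s=0,\ t\le r\le2t\\
a_0,a_1&(i,\,0,\,i+j)&p\nmid bc,\ s=0,\ r\le t\\
y_0,b_0&(2i+2j,\,0,\,i)&p\nmid ac,\ s=0,\ r\ge2t,\ r\text{ even}\\
b_0,b_1&(2i+j,\,j,\,0)&p\nmid ac,\ t=0,\ r\ge s,\ r-s\text{ even}\\
y_0,c_0&(2i+j,\,0,\,i)&p\nmid ab,\ s=0,\ r\ge2t\\
c_0,c_2&(i,\,j,\,0)&p\nmid ab,\ t=0
\end{array}
\]
In each row, $(i,j)\mapsto(r,s,t)$ is a bijection onto the stated range, and \eqref{local} determines the valuations of $a,b,c$. By \eqref{local} again, the six ranges cover all possibilities. Where two ranges overlap, $p$ divides no variable other than a common end of the two edges, and both rows give the same valuations.
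\end{proof}

\section{Calculation of Peyre's constant}\label{constant}

As $V$ is split, Peyre's constant is
\begin{equation}\label{peyre}
c_{V,H}=\alpha(\widetilde V)\,\omega_\infty\,\mathfrak{S},\qquad
\mathfrak{S}=\prod_p\Big(1-\frac1p\Big)^7\Big(1+\frac7p+\frac1{p^2}\Big).
\end{equation}
The Euler factors are those of any blow-up of $\mathbb{P}^2$ in six rational points, possibly infinitely near \cite[Lemma 2.3]{Lou}. The real density is half the Leray measure of the part of the affine cone over $V$ where $\max_i|x_i|\le1$. Taking into account the signs of $x_1$ and $x_2$, we get
\[
\omega_\infty=2\int_\Omega\frac{\D x_1\D x_2\D x_3}{x_1x_2},\qquad
\Omega=\{(x_1,x_2,x_3) : 0<|x_0|,x_1,x_2,|x_3|\le1\},
\]
where $x_0=-x_3^2(x_1+x_3)/(x_1x_2)$. Finally, $\alpha(\widetilde V)$ is the volume of the section of the dual of the effective cone on which $-K_{\widetilde V}$ takes the value $1$, normalized by the lattice dual to $\Pic(\widetilde V)$. By \cite[Theorem 1.3]{DJT}, it is $1/120$ divided by the order $72$ of the Weyl group of $2\mathbf{A}_2+\mathbf{A}_1$, that is, $1/8640$.

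To express $\alpha(\widetilde V)$ in our coordinates, write $\ell_v=\log v$ for each variable $v$, and $\log m_i=L_i(\bl)$. The linear forms $L_i$ on $\mathbb{R}^{10}$ have two properties.
\begin{enumerate}
\item[(i)] Together with the six coordinates $\bl'$ indexed by $a_0,a_1,a_2,b_1,b_2,y_2$, they form a unimodular system of coordinates. Indeed, $m_1,m_3,m_2,m_0$ determine in turn $y_0,b_0,c_2,c_0$, each of which occurs with exponent $1$.
\item[(ii)] For each $v$, the forms $L_0,\dots,L_3,\ell_v$ are linearly independent. Indeed, the minors of $(L_0,\dots,L_3)$ on the disjoint sets $\{a_0,b_2,c_0,y_0\}$ and $\{a_2,b_0,c_2,y_2\}$ are both $\pm2$.
\end{enumerate}
For $\lambda\in\mathbb{R}^4$, let $F(\lambda)$ be the volume, in the coordinates $\bl'$, of the polytope
\[
\{\bl\in\mathbb{R}_{\ge0}^{10} : L_i(\bl)=\lambda_i\text{ for }0\le i\le3\}.
\]

By Derenthal's description of $\widetilde V$ \cite[Section 3]{Der}, the ten variables correspond to the ten negative curves, whose classes generate both $\Pic(\widetilde V)\simeq\mathbb{Z}^7$ and the effective cone. Moreover, the exponents in $m_i$ are the multiplicities of these curves in the anticanonical divisor $x_i=0$. By (i), the differences of these four divisors span a primitive sublattice of rank $3$ of $\mathbb{Z}^{10}$, so they generate all the relations between the ten classes. The dual of $\Pic(\widetilde V)$ is therefore $\{\bl\in\mathbb{Z}^{10} : L_0=L_1=L_2=L_3\}$, and the common value of the $L_i$ is the pairing with $-K_{\widetilde V}$. In view of (i), this gives
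\[
\alpha(\widetilde V)=F(1,1,1,1).
\]

Let $\z$ be the vector of the nine variables other than $c_0$. We equip the hypersurface $c=|a+\sigma b|$ with the measure $\nu=\D\z/c_2$. This measure is invariant under the exchange of the indices $0$ and $2$, since $|\D c_0/c_0|=|\D c_2/c_2|$ when $c$ is fixed.

\begin{lemma}\label{volume}
For $B\ge3$, we have
\[
2\sum_\sigma\nu(\mathcal{D}_\sigma(B))=\alpha(\widetilde V)\,\omega_\infty B(\log B)^6+O\big(B(\log B)^5\big).
\]
\end{lemma}

\begin{proof}
We have $\nu=m_3\prod_{v\ne c_0}\D\ell_v$. As in (i), we replace $y_0,b_0,c_2$ by $m_1,m_3,m_2$, which gives $\nu=\D m_1\D m_2\D m_3\D\bl'/(m_1m_2)$. Put $(m_1,m_2,\sigma m_3)=B(x_1,x_2,x_3)$. Then $m_0=B|x_0|$ by \eqref{identity}, and so
\[
\sum_\sigma\nu(\mathcal{D}_\sigma(B))=B\int_\Omega F(\lambda)\frac{\D x_1\D x_2\D x_3}{x_1x_2},\qquad\lambda_i=\log B+\log|x_i|.
\]
The polytope defining $F(\lambda)$ is cut out of $[0,\log B]^6$ by four inequalities. Their linear parts in $\bl'$ are fixed, and non-zero by (ii), while their constant terms are linear in $\lambda$. Replacing each $\lambda_i$ by $\log B$ translates the four hyperplanes by $O(|\log|x_0x_1x_2x_3||)$. As $F$ is homogeneous of degree $6$, it follows that
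\[
F(\lambda)=\alpha(\widetilde V)(\log B)^6+O\big((\log B)^5\,|\log|x_0x_1x_2x_3||\big).
\]

It remains to check that $1+|\log|x_0x_1x_2x_3||$ is integrable. The quantity $t=|x_0|x_2=x_3^2|x_1+x_3|/x_1$ does not depend on $x_2$, which ranges over $[t,1]$. The condition $t\le1$ implies $|x_3|^3\le2x_1$, whence $x_1^{-1}\ll x_1^{-5/6}|x_3|^{-1/2}$. The integral in question is therefore
\[
\ll\int_{-1}^1\int_0^1\frac{|\log t|\,\big(1+|\log(tx_1|x_3|)|\big)}{x_1^{5/6}|x_3|^{1/2}}\,\D x_1\D x_3.
\]
This is finite by H\"older's inequality, since every positive power of the numerator is integrable.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{Restriction to a dyadic box}

Fix $\sigma$ and $B\ge3$. We partition $[1,\infty)^{10}$ into boxes $\mathcal{Y}=\prod_v[\lo v,2\lo v)$, where each $\lo v$ is a power of $2$, and we consider only those which meet $\mathcal{D}_\sigma(B)$. An underlined monomial denotes its value at the corner $(\lo v)_v$. Set
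\[
Z=B/\lo y,\qquad T=\min_v\lo v.
\]
From \eqref{identity} and \eqref{domain}, we get
\begin{equation}\label{sizes}
\lo a\le Z,\qquad\lo b\le Z,\qquad\lo c\le2Z,\qquad\lo b^2\lo c/\lo a\le Z^2.
\end{equation}
Let $N_\mathcal{Y}=\#(\mathcal{T}_\sigma(B)\cap\mathcal{Y})$ and $\nu_\mathcal{Y}=\nu(\mathcal{D}_\sigma(B)\cap\mathcal{Y})$. The next three subsections prove the following estimate.

\begin{lemma}\label{dyadic}
We have
\[
N_\mathcal{Y}-\mathfrak{S}\nu_\mathcal{Y}\ll(\lo{m_0}\lo{m_1}\lo{m_2}\lo{m_3})^{1/4}T^{-1/40}+BZ^{-1/100}\log B.
\]
\end{lemma}

\subsection{Setting up}

The statement is symmetric in the indices $0$ and $2$, so we may assume that $\lo{c_2}\le\lo c^{1/2}$. We eliminate $c_0=|a+\sigma b|/c_2$. The vector $\z$ then lies in the box $Q=\prod_{v\ne c_0}[\lo v,2\lo v)$, which satisfies
\begin{equation}\label{mass}
\vol(Q)/\lo{c_2}=\lo y\lo b\le B.
\end{equation}
Let $\mathcal{R}\subset Q$ be the region where $\lo{c_0}\le c_0<2\lo{c_0}$ and $m_0,\dots,m_3\le B$. After squaring and clearing denominators, these are six polynomial inequalities of bounded degree.

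Let $g(\z)$ be $1$ if any two distinct non-adjacent entries of $\z$ are coprime, and $0$ otherwise. This is a function of the kind considered in lemma \ref{arith}: we have $g_p(S)=1$ if $S$ is empty, one of the nine vertices of $\Gamma\setminus\{c_0\}$, or one of its nine edges, and $g_p(S)=0$ otherwise.

If $g(\z)=1$, then $\gcd(a,b)=1$, so every divisor of $a+\sigma b$ is coprime to $ab$. The only further conditions for admissibility are thus that $c_0$ be an integer and that it be coprime to $y_2$. Hence $N_\mathcal{Y}=\sum_{\z\in\mathcal{R}}f(\z)$, where
\[
f(\z)=g(\z)\sum_{k\mid y_2}\mu(k)\mathbf{1}_{kc_2\mid a+\sigma b}
=g(\z)\sum_{k\mid y_2}\frac{\mu(k)}{\varphi(kc_2)}\sum_{\chi\bmod kc_2}\chi(-\sigma b)\overline\chi(a).
\]
Note that $f(\z)\in\{0,1\}$ for every $\z\in\mathbb{Z}_{>0}^9$. The principal characters contribute $\theta(\z)/c_2$, where
\[
\theta(\z)=g(\z)\sum_{\substack{k\mid y_2\\\gcd(k,ab)=1}}\frac{\mu(k)c_2}{\varphi(kc_2)}.
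\]
When $g(\z)=1$, the last sum is a product over the primes $p\mid c_2y_2$ which do not divide $ab$. The factor at $p$ is $p/(p-1)$ if $p\nmid y_2$, it is $1-1/(p-1)$ if $p\nmid c_2$, and it is $1$ if $p$ divides both. So lemma \ref{arith} also applies to $\theta$, with $\theta_p=g_p$ except that
\[
\theta_p(\{c_2\})=1+\frac1{p-1},\qquad\theta_p(\{y_2\})=1-\frac1{p-1}.
\]
In particular, $0\le\theta(\z)\le c_2/\varphi(c_2)$. The two corrections cancel in the mean value of $\theta$, which is
\begin{equation}\label{mean}
\prod_p\Big(1-\frac1p\Big)^9\Big(1+\frac9{p-1}+\frac9{(p-1)^2}\Big)=\mathfrak{S}.
\end{equation}
We shall compare both $N_\mathcal{Y}$ and $\mathfrak{S}\nu_\mathcal{Y}$ with
\[
M_\mathcal{Y}=\sum_{\z\in\mathcal{R}}\frac{\theta(\z)}{c_2}.
\]

\subsection{Application of lemmas \ref{orth} and \ref{fourth}}

The following estimate takes the place of the theorem of Friedlander and Iwaniec.

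\begin{lemma}\label{key}
For every box $\mathcal{B}=\prod_vI_v\subset Q$, we have
\[
\sum_{\z\in\mathcal{B}}\Big(f(\z)-\frac{\theta(\z)}{c_2}\Big)\ll BZ^{-1/9}\log B.
\]
\end{lemma}

\begin{proof}
The summand is the contribution of the non-principal characters to $f(\z)$. We expand $g(\z)=\sum_{\dd\mid\z}g'(\dd)$ by lemma \ref{arith}. We then fix $\dd$, $y_0$, $y_2$, $c_2$ and $k$, and put $q=kc_2$ and $X_v=2\lo v/d_v$. Only the $\dd$ with all $X_v\ge1$ occur. The sum over the six remaining variables factorizes, and is bounded in modulus by
\begin{equation}\label{six}
\frac1{\varphi(q)}\sum_{\chi\ne\chi_0}\big|S_{b_0}(\chi)S_{b_1}(\chi)S_{b_2}(\chi)S_{a_0}(\chi)S_{a_1}(\chi^2)S_{a_2}(\chi)\big|,
\end{equation}
where $S_v(\chi)=\sum_{d_vn\in I_v}\chi(n)$. Each $S_v$ is a difference of two sums over initial intervals of length at most $X_v$.

Choose $w\in\{a_0,a_1,a_2\}$ with $\lo w\ge\lo a^{1/4}$, and bound the sums attached to the other two $a_j$ trivially. To the four sums that are left we apply H\"older's inequality, using lemma \ref{fourth} for the $b_j$ and lemma \ref{orth} for $w$. This shows that \eqref{six} is
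\begin{align*}
&\ll(X_{b_0}X_{b_1}X_{b_2})^{1/2+\eps}X_{a_0}X_{a_1}X_{a_2}X_w^\eps\big(X_w^{-1/2}+q^{-1/4}\big)\\
&\ll Z^{2\eps}\,\lo b^{1/2}\lo{a_0}\lo{a_1}\lo{a_2}\big(\lo a^{-1/8}+\lo{c_2}^{-1/4}\big)\prod_{j=0}^2(d_{a_j}d_{b_j})^{-1/2-\eps}.
\end{align*}
For a given $\dd$, the number of quadruples $(y_0,y_2,c_2,k)$ is
\[
\ll\frac{\lo{y_0}\lo{y_2}\lo{c_2}}{d_{y_0}d_{y_2}d_{c_2}}\,\tau(d_{y_2})\log B.
\]
Since $\sum_\dd|g'(\dd)|\,|\dd|^{-1/2-\eps}$ converges and $\lo{c_2}\le\lo c^{1/2}$, the sum in the statement is
\[
\ll Z^{2\eps}\,\lo y\big(\lo a^{-1/8}\lo b^{1/2}\lo c^{1/2}+\lo b^{1/2}\lo c^{3/8}\big)\log B.
\]
The first term in the brackets equals $(\lo b^2\lo c/\lo a)^{1/8}\lo b^{1/4}\lo c^{3/8}$, so both terms are $O(Z^{7/8})$ by \eqref{sizes}. As $\lo y=B/Z$, the choice $\eps=1/144$ gives the result.
\end{proof}

We now pass from boxes to $\mathcal{R}$. Let $K$ be the power of $2$ with $Z^{1/90}\le K<2Z^{1/90}$. Fix integer values for the entries $v$ of $\z$ with $\lo v<K$. If $n$ entries remain free, there are at most $K^{9-n}$ ways to do this. We apply lemma \ref{grid}, which is trivial if $n=0$, in the free variables. The measures $\nu_1$ and $\nu_2$ give mass $f(\z)$ and $\theta(\z)/c_2$ to each integer point, and lemma \ref{key} provides $E$.

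The cells have integer vertices, so the number of integer points in a cell equals its volume. Since $\theta\ll Z^\eps$ on $Q$, it follows from \eqref{mass} that the values of $\Lambda$ add up to $O(BZ^\eps)$ over all choices of the fixed entries. Therefore
\begin{equation}\label{step1}
N_\mathcal{Y}-M_\mathcal{Y}\ll K^9BZ^{-1/9}\log B+BZ^\eps/K\ll BZ^{-1/100}\log B.
\end{equation}

\subsection{Summation of the main term}

Lemma \ref{arith}, the equalities \eqref{mass} and \eqref{mean}, and partial summation in $c_2$ show that every box $\mathcal{B}\subset Q$ satisfies
\[
\sum_{\z\in\mathcal{B}}\frac{\theta(\z)}{c_2}=\mathfrak{S}\int_\mathcal{B}\frac{\D\z}{c_2}+O\big(\lo y\lo b\,T^{-1/3}\big).
\]
We apply lemma \ref{grid} again, now with $\nu_1$ given by the masses $\theta(\z)/c_2$, with $\nu_2=\mathfrak{S}\nu$ and $\Lambda\ll\lo y\lo b$, and with $K=\lceil T^{1/30}\rceil$. We obtain
\begin{equation}\label{step2}
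M_\mathcal{Y}-\mathfrak{S}\nu_\mathcal{Y}\ll\lo y\lo b\,T^{-1/30}.
\end{equation}

When $\lo c$ is much smaller than $\lo b$, a trivial estimate is better. Choose $j$ with $\lo{b_j}\ge\lo b^{1/3}$. We have $|a+\sigma b|<4\lo c$ on $\mathcal{R}$, so once the other eight variables are fixed, $b_j$ lies in an interval of length $O(\lo{b_j}\lo c/\lo b)$. We also have $\theta(\z)/c_2\le1/\varphi(c_2)$, and the sum of $1/\varphi$ over a dyadic interval is bounded. Hence
\begin{equation}\label{step3}
M_\mathcal{Y}+\nu_\mathcal{Y}\ll\lo y\big(\lo c+\lo b^{2/3}\big)\le\lo y\lo c+BZ^{-1/3}.
\end{equation}
By \eqref{identity}, we have $m_0m_1m_2m_3=y^4b^3c$, and so
\[
\min\big(\lo y\lo b\,T^{-1/30},\lo y\lo c\big)\le\lo y\lo b^{3/4}\lo c^{1/4}T^{-1/40}=(\lo{m_0}\lo{m_1}\lo{m_2}\lo{m_3})^{1/4}T^{-1/40}.
\]
Lemma \ref{dyadic} now follows from \eqref{step1}, \eqref{step2} and \eqref{step3}.

\subsection{Conclusion}

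We sum the two error terms of lemma \ref{dyadic} over the boxes $\mathcal{Y}$.

For the first, we use $T^{-1/40}\le\sum_v\lo v^{-1/40}$. By property (ii) of section \ref{constant}, there are $O((\log B)^5)$ boxes with given values of $\lo{m_0},\dots,\lo{m_3}$ and $\lo v$. These five numbers are powers of $2$, and $\lo{m_i}\le B$. The total contribution is thus
\[
\ll(\log B)^5\Big(\sum_{1\le2^j\le B}2^{j/4}\Big)^4\sum_{j\ge0}2^{-j/40}\ll B(\log B)^5.
\]

For the second, note that $Z\ge1$ and that $B/Z$ is a power of $2$. For a given $Z$, the inequalities \eqref{sizes} leave $O((\log2Z)^8)$ choices for the $\lo{a_j}$, $\lo{b_j}$ and $\lo{c_j}$. There are $O(\log B)$ choices for $\lo{y_0}$, and $\lo{y_2}$ is then determined. The total contribution is
\[
\ll B(\log B)^2\sum_ZZ^{-1/100}(\log2Z)^8\ll B(\log B)^2.
\]

We have shown that
\[
\#\mathcal{T}_\sigma(B)=\mathfrak{S}\,\nu(\mathcal{D}_\sigma(B))+O\big(B(\log B)^5\big).
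\]
Lemmas \ref{bijection} and \ref{volume} now give
\[
N_{U,H}(B)=\alpha(\widetilde V)\,\omega_\infty\,\mathfrak{S}\,B(\log B)^6+O\big(B(\log B)^5\big),
\]
which is theorem \ref{main}, in view of \eqref{peyre}. \qed

\end{document}
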